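# An elementary proof of the Beyrer–Kassel theorem on $\mathbb H^{p,q}$-convex cocompact representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyrer and Kassel proved that the $\mathbb H^{p,q}$-convex cocompact representations of a hyperbolic group of virtual cohomological dimension $p$ form a union of connected components of the representation variety. They also proved a version for non-hyperbolic groups. We give a short proof of both results. By convex duality, we fill every non-degenerate non-positive sphere with an invariant Lipschitz graph that satisfies a multiplicative triangle inequality with a universal constant. This construction replaces the maximal submanifolds, the semi-proximal representations and the crowns of the original proof.

## 1. Introduction

Fix $p\ge2$ and $q\ge1$, and let $\mathsf b$ be a symmetric bilinear form of signature $(p,q+1)$ on $V=\mathbb R^{p+q+1}$. **We reverse the sign** and write
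$$\langle x,y\rangle=-\mathsf b(x,y),\qquad Q(x)=\langle x,x\rangle .$$
Thus $\mathbb H^{p,q}=\mathbb P\{Q>0\}$ and $\partial_\infty\mathbb H^{p,q}=\mathbb P\{Q=0\}$. A vector $x$ is *null* if $Q(x)=0$. A *splitting* is an orthogonal decomposition $V=S\oplus T$ with $Q$ negative definite on $S$ and positive definite on $T$, so that $\dim S=p$ and $\dim T=q+1$.

Call a representation *proper* if it has finite kernel and discrete image. A proper representation $\Gamma\to\mathrm{PO}(p,q+1)$ is *$\mathbb H^{p,q}$-convex cocompact* [DGK1] if $\Gamma$ acts properly discontinuously and cocompactly on a closed properly convex subset $\mathscr C$ of $\mathbb H^{p,q}$ with non-empty interior, such that $\overline{\mathscr C}\cap\partial_\infty\mathbb H^{p,q}$ contains no non-trivial projective segment.

A *non-positive sphere* is the image in $\mathbb P(V)$ of a set of null rays that is homeomorphic to $\mathbb S^{p-1}$ and on which $\mathsf b(\cdot,\cdot)\le0$. It is *non-degenerate* if $\mathsf b$ is non-degenerate on its linear span.

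We prove the two main theorems of Beyrer and Kassel [BK, Theorems 1.3 and 1.18]. As in [BK], the hypothesis $\operatorname{vcd}\Gamma=p$ includes that $\Gamma$ is virtually torsion-free.

**Theorem A.** *Let $\Gamma$ be a Gromov hyperbolic group with $\operatorname{vcd}\Gamma=p$. The $\mathbb H^{p,q}$-convex cocompact representations form a union of connected components of $\operatorname{Hom}(\Gamma,\mathrm{PO}(p,q+1))$.*

**Theorem B.** *Let $\Gamma$ be a finitely generated group with $\operatorname{vcd}\Gamma=p$ and no infinite nilpotent normal subgroup. The proper representations that preserve a non-degenerate non-positive sphere form a union of connected components of $\operatorname{Hom}(\Gamma,\mathrm{PO}(p,q+1))$.*

For $\gamma$ of finite order, the condition $\rho(\gamma)=1$ is open and closed. The kernel is therefore constant on each of these components, and both theorems also hold for injective representations.

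### Previous work

The case $q=1$ of Theorem A is due to Mess [Mes] for $p=2$ and to Barbot [Bar] in general. The case $p=2$ follows from the theory of maximal representations [BIW, DGK1, CTT]. The only proof of the general case that I know is that of [BK]. It has three main parts.

1. An invariant spacelike graph bounded by the sphere is supplied by the solution of the asymptotic Plateau problem, due to Seppi, Smith and Toulisse [SST].
2. Degeneration of the sphere is excluded by passing to a reductive Zariski closure and extending Benoist's analysis of positively semi-proximal representations [Ben].
3. Convex cocompactness is deduced from hyperbolicity through a study of $j$-crowns and of the Hilbert geometry of their convex hulls.

### What is new

Our proof uses none of these three parts, and no result of [BK] or [SST]. It rests on the following statement.

**Theorem C.** *Let $L\subset V$ be the cone formed by the null rays defining a non-degenerate non-positive sphere. Let $C$ be the closed convex hull of $L$, and $G_L$ the stabilizer of $L$ in $\mathrm O(V)$. There is a $G_L$-invariant set $M\subset C\cap\{Q=1\}$ which, in every splitting, is the graph of a $1$-Lipschitz map $S\to T$, and which satisfies*
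$$\langle y,z\rangle\le\kappa\,\langle x,y\rangle\langle x,z\rangle\qquad\text{for all }x\in M,\ y,z\in C,\tag{$\star$}$$
*where $\kappa=162(q+1)^2$.*

The existence of an invariant graph was known from [SST]. The new points are its elementary construction and the inequality $(\star)$. Since $\kappa$ does not depend on $L$, the inequality passes to limits, which gives closedness (§4). Openness follows by perturbing $M$ (§5). Finally, $(\star)$ says that $\log(\kappa\langle x,y\rangle)$ defines a metric on $M$, and hyperbolicity of this metric excludes segments in the sphere (§6).

Several ideas are borrowed. Producing Lipschitz graphs from self-dual functions is familiar in the theory of monotone operators [SZ, BW], and repeated averaging with a dual goes back to Asplund [Asp]. Glorieux and Monclair [GM] proved a coarse triangle inequality for convex cocompact groups, with a constant depending on the group. The conjugation in §4 is in the spirit of Cooper and Tillmann's proof of Benoist's closedness theorem [CT]. Section 5 combines Vinberg's characteristic function [Vin] with the usual Ehresmann–Thurston argument.

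### Background used

Besides textbook convexity, topology and coarse geometry, we use three known facts.

**(F1)** A group with $\operatorname{vcd}=p$ that acts properly discontinuously on $\mathbb R^p$ acts cocompactly [Bro, VIII.8.1].

**(F2)** If $\operatorname{vcd}\Gamma=p$, the limit set of an $\mathbb H^{p,q}$-convex cocompact representation of $\Gamma$ is an invariant non-positive sphere, no two distinct points of which are orthogonal [DGK2, Theorem 1.24 and Corollary 11.10].

**(F3)** If $\Gamma$ is as in Theorem B, a limit $\sigma$ of proper representations $\sigma_n:\Gamma\to\mathrm{GL}(V)$ is proper.

All three are also used in [BK]. Since (F3) is usually stated for injective representations, we recall how it follows from the Zassenhaus lemma [Rag, Theorem 8.16]. That lemma gives an open neighbourhood $U$ of the identity such that every discrete group generated by elements of $U$ is nilpotent, of class at most $\dim\mathrm{GL}(V)$.

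Let $\Gamma_0$ be a torsion-free normal subgroup of finite index in $\Gamma$, and let $H$ be the identity component of $\overline{\sigma(\Gamma_0)}$. The group $\Delta=\Gamma_0\cap\sigma^{-1}(H)$ is normal in $\Gamma$ and is generated by $\Delta\cap\sigma^{-1}(U)$. Any finite set of these generators is sent into $U$ by some $\sigma_n$, and $\sigma_n$ is injective on $\Gamma_0$. Hence $\Delta$ is nilpotent, so finite, so trivial. This proves (F3).

## 2. Graphs

Fix a splitting. Write $v=v_S+v_T$, and let $|v|^2=Q(v_T)-Q(v_S)$ be the associated Euclidean norm.

A *graph* is the graph of a $1$-Lipschitz map $S\to T$. Equivalently, it is a set $X\subset V$ that projects onto $S$ and satisfies $Q(x-y)\le0$ for all $x,y\in X$. It is closed and homeomorphic to $\mathbb R^p$.

A *null graph* is a graph $L$ consisting of null vectors. For $\xi,\eta\in L$ we have $\langle\xi,\eta\rangle=-\frac12Q(\xi-\eta)\ge0$. We abbreviate such statements as $\langle L,L\rangle\ge0$. We call $L$ *degenerate* if the form is degenerate on its span.

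**Lemma 1.** *Let $L$ be a null graph. If $\langle v,L\rangle\ge0$, then $Q(v)\ge0$, with equality only if $v\in L$.*

*Proof.* Take $\xi\in L$ with $v-\xi\in T$. Then $Q(v)=|v-\xi|^2+2\langle v,\xi\rangle$. ∎

In particular, $L$ is a cone, and the null vectors orthogonal to $L$ are exactly the vectors of $L\cap-L$. Hence
$$L\text{ is degenerate}\iff L\cap-L\ne\{0\}.\tag{1}$$

Non-positive spheres are exactly the projectivizations of null graphs. Indeed, the rays of a null graph form a $(p-1)$-sphere. Conversely, the cone $L$ defining a non-positive sphere satisfies $Q(\xi-\eta)\le0$, so it projects injectively to $S$. The projection is onto, because a continuous injection $\mathbb S^{p-1}\to\mathbb S^{p-1}$ is onto by invariance of domain.

If $L$ is non-degenerate, then (1) and $p\ge2$ show that $\pm(L\setminus\{0\})$ are the two connected components of the preimage of $\mathbb P(L)$. So a representation into $\mathrm{PO}(p,q+1)$ that preserves $\mathbb P(L)$ lifts uniquely to $G_L$. We use these lifts without further comment.

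**Lemma 2.** *Let $X$ be a graph on which $Q$ is non-negative and bounded. Then*
$$X_\infty=\{\lim t_nx_n:\ x_n\in X,\ t_n\to0^+\}$$
*is a null graph. If $X_\infty$ is degenerate, there is a null vector $\xi\neq0$ orthogonal to $X$ with $X+\mathbb R\xi=X$.*

*Proof.* On $X$ we have $2\langle x,y\rangle\ge Q(x)+Q(y)\ge0$. So $X_\infty$ consists of null vectors, and $\langle X_\infty,X_\infty\cup X\rangle\ge0$. Given $s\in S$, let $x_n\in X$ lie over $ns$. Since $|x_n|^2=Q(x_n)+2n^2|s|^2$, a subsequence of $x_n/n$ converges to a point of $X_\infty$ over $s$. Thus $X_\infty$ is a null graph.

If it is degenerate, take $\xi\ne0$ with $\pm\xi\in X_\infty$. Then $\xi$ is orthogonal to $X$, so $Q(x+t\xi-y)=Q(x-y)\le0$ for all $x,y\in X$ and $t\in\mathbb R$. Choosing $y$ with $x+t\xi-y\in T$ gives $x+t\xi=y\in X$. ∎

## 3. The invariant graph

### Proof of Theorem C

We have $\langle C,C\rangle\ge0$. Since $L$ is non-degenerate, the set $\hat C=C\cap\{Q=1\}$ is non-empty. For $x\in C$ put
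$$\delta(x)=\inf_{y\in\hat C}\langle x,y\rangle\ \ge0 .$$
This function is homogeneous of degree one, superadditive and upper semicontinuous. For $x,y\in C$ we have
$$\delta(x)\sqrt{Q(y)}\le\langle x,y\rangle,\qquad\delta(x)\le\sqrt{Q(x)}.\tag{2}$$
The first inequality follows from the definition. For the second, take $y\in\hat C$ and let $t\to0^+$ in $\delta(x)\le\delta(x+ty)\le\sqrt{Q(x+ty)}$.

Put $c=1/(q+1)$.

**Step 1. For each $x\in\hat C$ there is $z\in C$ with $\langle x,z\rangle\le2$ and $\delta(z)\ge c$.**

Consider families $x=x_0,x_1,\dots,x_k$ in $\hat C$ with $\langle x_i,x_j\rangle<c$ for $i\ne j$. Necessarily $k\le q$. Otherwise $q+2$ of these vectors would have a strictly diagonally dominant, hence positive definite, Gram matrix, contradicting the signature.

Take such a family with $k$ maximal, and let $z=\sum x_i$. Then $\langle x,z\rangle\le1+qc\le2$. By maximality, every $y\in\hat C$ satisfies $\langle x_i,y\rangle\ge c$ for some $i$. Hence $\delta(z)\ge c$.

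**Step 2. A self-dual convex set.**

Let $C_+=\{x\in C:\delta(x)>0\}$. It is non-empty by Step 1, and $C_++C\subset C_+$. For a function $\alpha:C_+\to(0,\infty)$, homogeneous of degree one, put
$$\alpha^*(x)=\inf_{y\in C_+}\frac{\langle x,y\rangle}{\alpha(y)}\qquad(x\in C_+).$$
Call $\alpha$ *admissible* if $\alpha(x)\alpha(y)\le\langle x,y\rangle$ for all $x,y\in C_+$, that is, if $\alpha\le\alpha^*$. In that case $\sqrt{\alpha\alpha^*}$ is also admissible, because
$$\alpha(x)\alpha^*(y)\cdot\alpha^*(x)\alpha(y)\le\langle x,y\rangle^2 .$$
Define
$$\alpha_0=\big(\delta\sqrt Q\big)^{1/2},\qquad\alpha_{n+1}=\sqrt{\alpha_n\alpha_n^*}.$$
By (2), $\alpha_0$ is positive and admissible. So the $\alpha_n$ are admissible, non-decreasing in $n$, and bounded above by $\sqrt Q$. Their limit $\alpha\ge\alpha_0$ satisfies
$$\alpha^*=\inf_n\alpha_n^*=\lim_n\alpha_{n+1}^2/\alpha_n=\alpha .$$

Consider the closed convex set
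$$K=\{x\in C:\ \langle x,y\rangle\ge\alpha(y)\text{ for all }y\in C_+\}.$$
We have $K\cap C_+=\{\alpha^*\ge1\}=\{\alpha\ge1\}$. This non-empty set is dense in $K$, since $K+C_+\subset K\cap C_+$. Hence $\langle K,K\rangle\ge1$. Conversely, if $x\in C$ and $\langle x,K\rangle\ge1$, then testing against the vectors $y/\alpha(y)$ shows that $x\in K$. Thus
$$K=\{x\in C:\ \langle x,K\rangle\ge1\}.\tag{3}$$

Set $M=K\cap\{Q=1\}$. Its definition involves no choices, so it is $G_L$-invariant.

**Step 3. $M$ is a graph in every splitting.**

For $x,y\in M$ we have $Q(x-y)=2-2\langle x,y\rangle\le0$. It remains to find, in a given splitting, a point of $M$ over a given $s\in S$.

Let $C^*=\{v\in V:\langle v,C\rangle\ge0\}$, and let $K'$ be the closure of $K+C^*$. By Lemma 1, $Q\ge0$ on $C^*$. Expanding the square gives $Q\ge1$ on $K'$.

Let $z$ be the point of the closed convex set $K'$ nearest to $2s$ in the Euclidean norm, and put $w=z_T+(2s-z_S)$. The functional $\langle w,\cdot\rangle$ is the Euclidean inner product with $z-2s$. Therefore
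$$\langle w,K'\rangle\ge m:=\langle w,z\rangle .$$
Since $K'+C^*\subset K'$, this forces $\langle w,C^*\rangle\ge0$. So $w\in C^{**}=C$, and $Q(w)\ge0$. As $z-w=2(z_S-s)$ lies in $S$,
$$0\ \ge\ -4|z_S-s|^2=Q(z-w)\ \ge\ 1-2m+Q(w).\tag{4}$$
Hence $m>0$. Now (3) gives $w/m\in K$, so $Q(w)\ge m^2$, and the right side of (4) is at least $(1-m)^2$. We conclude that $m=1$, $z_S=s$ and $z=w\in K$. Finally $Q(z)=m=1$, so $z\in M$.

**Step 4. The inequality $(\star)$.**

Let $x\in M$, $y\in\hat C$ and $t>\langle x,y\rangle$. Take $z$ as in Step 1 and put $u=y+tz$. Then $Q(u)\ge1$ and $\delta(u)\ge ct>0$. Since $x\in K$,
$$3t\ \ge\ \langle x,u\rangle\ \ge\ \alpha(u)\ \ge\ \alpha_0(u)\ \ge\ \sqrt{ct}.$$
So $t\ge c/9$. This proves that $\delta(x)\ge c/9$.

Now let $y,z\in C$ be arbitrary. By (2), for every $t>0$,
$$2t\langle y,z\rangle\le Q(y+tz)\le\frac{81}{c^2}\big(\langle x,y\rangle+t\langle x,z\rangle\big)^2 .$$
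Dividing by $2t$ and taking the infimum over $t$ gives $(\star)$. ∎

### Consequences

Let $W=\operatorname{span}L$. Then $V=W\oplus W^\perp$, and $Q$ is positive definite on $W^\perp$ by Lemma 1. Consider the open convex cone
$$\Omega=\{v\in V:\ \langle v,y\rangle>0\text{ for all }y\in C\setminus\{0\}\}.$$
It is disjoint from $L$, so $Q>0$ on $\Omega$ by Lemma 1.

**Lemma 3.**

(a) *$M\subset\Omega$ and $M_\infty=L$.*

(b) *For each $o\in M$ there is a norm on $V$ whose operator norm satisfies $\|g\|\le\kappa\langle o,go\rangle$ for all $g\in G_L$.*

(c) *$G_L$ acts properly on $\Omega$.*

*Proof.* (a) If $x\in M$ and $y\in C$ are orthogonal, then $y$ is orthogonal to $C$ by $(\star)$, so $y=0$. The null graph $M_\infty$ lies in $C$, hence in $L$ by Lemma 1. Nested graphs are equal.

(b) For $w\in W$ and $w'\in W^\perp$ put
$$\|w+w'\|=\sup_{y\in C\setminus\{0\}}\frac{|\langle w,y\rangle|}{\langle o,y\rangle}+\sqrt{Q(w')}.$$
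This is a norm, since $o\in\Omega$ and $W$ is non-degenerate. By $(\star)$,
$$\langle o,g^{-1}y\rangle=\langle go,y\rangle\le\kappa\langle o,go\rangle\langle o,y\rangle .$$
So $g$ multiplies the first term by at most $\kappa\langle o,go\rangle$, a number at least $1$. It preserves the second term.

(c) Let $B\subset\Omega$ be compact. There is $\varepsilon>0$ with $\langle v,y\rangle\ge\varepsilon\langle o,y\rangle$ for all $v\in B$ and $y\in C$. If $v$ and $gv$ both lie in $B$, then $\varepsilon\langle o,go\rangle\le\langle gv,go\rangle=\langle v,o\rangle$. By (b), this confines $g$ to a compact set. ∎

By (c) and (F1), if $\rho:\Gamma\to G_L$ is proper and $\operatorname{vcd}\Gamma=p$, then **$\Gamma$ acts properly discontinuously on $\Omega$ and cocompactly on $M$.**

## 4. Proof of Theorem B: closedness

Let $\rho_n\to\rho$, where each $\rho_n$ is proper and preserves a non-degenerate non-positive sphere $\mathbb P(L_n)$. Lift $\rho_n$ to $G_{L_n}$. Since $\Gamma$ is finitely generated, a subsequence of the lifts converges to a lift of $\rho$. We keep the same names for the lifts and write $\gamma x$ for $\rho(\gamma)x$.

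Let $M_n$ be given by Theorem C. Fix a splitting, and let $o_n$ be the point of $M_n\cap T$, so that $|o_n|=1$. By the Arzelà–Ascoli theorem, we may assume that the $M_n$ converge locally uniformly to a graph $M\subset\{Q=1\}$, with $o_n\to o\in M$. This graph is $\rho(\Gamma)$-invariant, and $(\star)$ holds for all $x,y,z\in M$.

**Claim.** *For every $R$, only finitely many $\gamma\in\Gamma$ satisfy $\langle o,\gamma o\rangle\le R$.*

Let $\|\cdot\|_n$ be the norm of Lemma 3(b) for $M_n$ and $o_n$, and let $N=\dim V$. By John's ellipsoid theorem, there is $h_n\in\mathrm{GL}(V)$ with $|h_nv|\le\|v\|_n\le N|h_nv|$ for all $v$. In the Euclidean operator norm, the representations $\sigma_n=h_n\rho_nh_n^{-1}$ satisfy
$$|\sigma_n(\gamma)|\le N\kappa\,\langle o_n,\rho_n(\gamma)o_n\rangle .$$
The right side converges for each $\gamma$, and all determinants are $\pm1$. So a subsequence of $\sigma_n$ converges to a representation $\sigma$ with determinants $\pm1$ and
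$$|\sigma(\gamma)|\le N\kappa\,\langle o,\gamma o\rangle .$$
By (F3), $\sigma$ is proper. The claim follows.

For $y\in M$, the inequality $(\star)$ at the point $\gamma y$ gives
$$\langle o,\gamma o\rangle\le\kappa\,\langle\gamma y,o\rangle\langle\gamma y,\gamma o\rangle=\kappa\,\langle o,\gamma y\rangle\langle o,y\rangle .$$
By the claim, each set $B_R=\{x\in M:\langle o,x\rangle\le R\}$ therefore meets $\gamma F$ for only finitely many $\gamma$, whenever $F\subset M$ is compact. In particular $\Gamma$ acts properly discontinuously on $M$, and $\rho$ is proper.

By (F1), we may choose $F$ with $M=\Gamma F$. Then $B_1$ is covered by finitely many translates of $F$, so it is bounded. If the invariant null graph $M_\infty$ were degenerate, Lemma 2 would give a line $o+\mathbb R\xi$ inside $B_1$. Hence $\mathbb P(M_\infty)$ is a non-degenerate non-positive sphere preserved by $\rho$. ∎

## 5. Proof of Theorem B: openness

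For Theorem A alone, this section can be replaced by the known openness of convex cocompactness [DGK2, Corollary 1.25].

Let $\rho:\Gamma\to G_L$ be proper, with $L$ non-degenerate. Use the notation of §3, and write $M=\Gamma F$ with $F\subset M$ compact.

The group $\Gamma$ is virtually the fundamental group of a closed manifold, so it is finitely presented. Consequently every representation into $\mathrm{PO}(p,q+1)$ near the projection of $\rho$ lifts to a representation $\rho':\Gamma\to\mathrm O(V)$ near $\rho$: nearby lifts of the generators satisfy the defining relations up to sign, hence exactly. We construct a $\rho'(\Gamma)$-invariant graph.

**Making $M$ strictly spacelike.** For $x\in\Omega\cap W$ and $v\in W$ put
$$\Theta(x)=\int_Ce^{-\langle x,y\rangle}\,y\,dy,\qquad
\mathsf g_x(v)=-\langle d_x\Theta(v),v\rangle=\int_Ce^{-\langle x,y\rangle}\langle v,y\rangle^2\,dy,$$
where $dy$ is Lebesgue measure on $W$. The map $\Theta$ is smooth and $G_L$-equivariant, and $\mathsf g$ is an invariant Riemannian metric on $\Omega\cap W$. Let $d_{\mathsf g}$ be its distance function. The space $(M,d_{\mathsf g})$ is complete, because it is locally compact and has a cocompact group of isometries.

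The equivariant map $\Phi_0=\mathrm{id}+\varepsilon\Theta$ satisfies
$$Q(d_x\Phi_0(v))=Q(v)-2\varepsilon\,\mathsf g_x(v)+\varepsilon^2Q(d_x\Theta(v)).$$
Fix $\varepsilon>0$ so small that $\Phi=\Phi_0$ satisfies
$$Q(\Phi(x))>0,\qquad Q(d_x\Phi(v))<Q(v)-\varepsilon\,\mathsf g_x(v)\tag{5}$$
for all $x\in F$ and $v\in W\setminus\{0\}$.

**Deforming.** Choose a smooth function $\varphi\ge0$ with compact support in $\Omega\cap W$ that is positive on $F$. On a neighbourhood of $M$ in $W$, define
$$\Phi(x)=\frac{\sum_\gamma\varphi(\gamma^{-1}x)\,\rho'(\gamma)\,\Phi_0(\gamma^{-1}x)}{\sum_\gamma\varphi(\gamma^{-1}x)} .$$
The sums are locally finite, and $\Phi(\gamma x)=\rho'(\gamma)\Phi(x)$. As $\rho'\to\rho$, the map $\Phi$ and its derivative converge uniformly on $F$ to those of $\Phi_0$. So for $\rho'$ near $\rho$, the inequalities (5) hold for $x\in F$. By equivariance they hold for all $x\in M$.

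**The image is a graph.** Let $\pi(x)=\Phi(x)_S$. For $y,z\in M$ tending to $x\in M$, we have $\Phi(y)-\Phi(z)=d_x\Phi(y-z)+o(|y-z|)$ and $Q(y-z)\le0$. By (5), every point of $M$ thus has a neighbourhood in $M$ on which
$$|\pi(y)-\pi(z)|^2\ \ge\ -Q\big(\Phi(y)-\Phi(z)\big)\ \ge\ \varepsilon\,d_{\mathsf g}(y,z)^2 .\tag{6}$$
By invariance of domain, $\pi:M\to S$ is a local homeomorphism. By (6), any partial lift of a straight segment of $S$ is Lipschitz, so by completeness it extends to the whole segment. A local homeomorphism $\mathbb R^p\to\mathbb R^p$ that lifts segments is a homeomorphism, by the usual monodromy argument [Pla].

Hence $M'=\Phi(M)$ is the graph of a map $S\to T$. By (6), this map strictly decreases distances locally, and so globally, by subdividing segments. Thus $M'$ is a graph, and $Q(y-z)<0$ for distinct $y,z\in M'$.

The map $\Phi:M\to M'$ is an equivariant homeomorphism. Therefore $\rho'$ is proper, and the positive function $Q|_{M'}$ is bounded by cocompactness. Since $M'$ contains no line with null direction, Lemma 2 shows that the $\rho'(\Gamma)$-invariant set $M'_\infty$ is a non-degenerate null graph.

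The set of representations in Theorem B is thus open and closed, which proves the theorem. ∎

## 6. Proof of Theorem A

A hyperbolic group with $\operatorname{vcd}\Gamma=p\ge2$ is non-elementary, so it has no infinite nilpotent normal subgroup. The sphere in (F2) is non-degenerate by (1), because a vector of $L\cap-L$ is orthogonal to all of $L$. Theorem A therefore follows from Theorem B and the following converse to (F2).

**Proposition 4.** *Let $\Gamma$ be hyperbolic with $\operatorname{vcd}\Gamma=p$, and let $L$ be a non-degenerate null graph. Every proper representation $\Gamma\to G_L$ projects to an $\mathbb H^{p,q}$-convex cocompact representation.*

*Proof.* Use the notation of §3. Fix $o\in M$ and a compact set $F\subset M$ with $M=\Gamma F$. For distinct $x,y\in M$ put
$$d(x,y)=\log\big(\kappa\langle x,y\rangle\big),$$
and put $d(x,x)=0$. By $(\star)$ and $\langle M,M\rangle\ge1$, this is a $\Gamma$-invariant metric. Below, $O(1)$ denotes a quantity bounded independently of the points involved.

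**Step 1. Any $x,y\in M$ are joined by a path $(z_t)_{0\le t\le\ell}$ in $M$ with $d(z_s,z_t)=|s-t|+O(1)$.**

The path need not be continuous. If $\langle x,y\rangle=1$, one jump of length at most $\log\kappa$ suffices. Otherwise write $\langle x,y\rangle=\cosh\ell$ with $\ell>0$. The plane spanned by $x$ and $y$ has signature $(1,1)$. It contains a hyperbola $(w_t)$ with $w_0=x$, $w_\ell=y$ and $\langle w_s,w_t\rangle=\cosh(s-t)$.

Choose a positive definite $q$-dimensional subspace $T'$ orthogonal to this plane. Since $M$ is a graph in every splitting, it meets $\mathbb Rw_t\oplus T'$ in exactly one point $z_t=a_tw_t+v_t$, where $a_t^2+Q(v_t)=1$. We have $z_0=x$ and $z_\ell=y$. By the Cauchy–Schwarz inequality,
$$\langle z_s,z_t\rangle=a_sa_t\cosh(s-t)+\langle v_s,v_t\rangle\le\cosh(s-t).$$
So $d(z_s,z_t)\le|s-t|+\log\kappa$. Since $d(x,y)\ge\ell$, the triangle inequality then gives $d(z_s,z_t)\ge|s-t|-2\log\kappa$. We denote such a path by $[x,y]$.

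**Step 2. Linearly independent vectors of $L$ are never orthogonal.**

The action of $\Gamma$ on $(M,d)$ is cobounded, and it is metrically proper by Lemma 3(b). By Step 1 and the Švarc–Milnor lemma for quasi-geodesic spaces [Löh, Proposition 5.4.1], $(M,d)$ is quasi-isometric to $\Gamma$. The Morse lemma in the Cayley graph shows that triangles with sides $[x,y]$ are uniformly thin.

Gromov's four-point inequality follows in the usual way. Put $(y|z)=\frac12\big(d(o,y)+d(o,z)-d(y,z)\big)$. Every $m\in[y,z]$ satisfies $(y|z)\le d(o,m)+O(1)$. By thinness, some $m\in[y,z]$ is within $O(1)$ of both $[o,y]$ and $[o,z]$, and for this point $(y|z)=d(o,m)+O(1)$. So $(y|z)=d(o,[y,z])+O(1)$. Thinness of the triangle $xyz$ now gives
$$(x|z)\ge\min\{(x|y),(y|z)\}-O(1).$$

Write $\bar x=x/\langle o,x\rangle$. Then $\log\langle\bar x,\bar y\rangle=-2(x|y)+O(1)$, so there is a constant $A$ with
$$\langle\bar x,\bar z\rangle\le A\max\{\langle\bar x,\bar y\rangle,\langle\bar y,\bar z\rangle\}\qquad(x,y,z\in M).$$
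Since $M_\infty=L$, every point of the compact set $L_1=\{\xi\in L:\langle o,\xi\rangle=1\}$ is a limit of points $\bar x$. Hence
$$\langle\xi,\zeta\rangle\le A\max\{\langle\xi,\eta\rangle,\langle\eta,\zeta\rangle\}\qquad(\xi,\eta,\zeta\in L_1).\tag{7}$$

Suppose that two independent vectors of $L$ are orthogonal. They span a plane $E$ on which the form vanishes. By Lemma 1, $L\cap E=C\cap E$. This is a closed two-dimensional convex cone containing no line. Let $\xi,\eta\in L_1$ generate its two edges.

By (7), $\langle A\eta-\xi,L\rangle\ge0$. The vector $A\eta-\xi$ is null, so it lies in $L\cap E$ by Lemma 1. But it is not a non-negative combination of $\xi$ and $\eta$, a contradiction.

**Step 3. The convex set.**

We thicken $C$ in the directions of $W^\perp$:
$$D=\big\{y+w:\ y\in C,\ w\in W^\perp,\ \sqrt{Q(w)}\le\delta(y)\big\}.$$
This is an invariant closed convex cone, since $\delta$ is invariant, homogeneous, concave and upper semicontinuous. It has non-empty interior, since $\delta\ge\delta(z)>0$ on $z+C$ for any $z\in C_+$. Moreover,
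$$\langle x,v\rangle>0\qquad\text{for all }x\in M,\ v\in D\setminus\{0\}.\tag{8}$$
In particular, $\mathbb P(D)$ is a compact convex subset of the affine chart $\langle o,\cdot\rangle=1$.

We claim that $D\subset L\cup\Omega$. Let $y+w\in D$. If $y\in L$, then $\delta(y)=0$ by (2), so $w=0$. Suppose that $y\notin L$. As $L_1$ is compact, every vector of $C$ is a finite sum of vectors of $L$, and for $y$ these summands are not all proportional. Step 2 gives $\langle y,\xi\rangle>0$ for all $\xi\in L\setminus\{0\}$. Hence $y+w\in\Omega$, proving the claim.

It follows that
$$\mathscr C=\mathbb P(D)\cap\mathbb H^{p,q}=\mathbb P(D\cap\Omega)$$
is closed in $\mathbb H^{p,q}$, is properly convex, and has non-empty interior. Its boundary at infinity lies in $\mathbb P(L)$, which contains no segment by Step 2.

Identify $\mathscr C$ with $\hat D=D\cap\{Q=1\}$. Since $\hat D\subset\Omega$, the action on it is properly discontinuous. Every $v\in\hat D$ lies in a maximal positive definite subspace. That subspace contains a point $x\in M$, and $\langle x,v\rangle\le1$ by the Cauchy–Schwarz inequality. So every orbit in $\hat D$ meets
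$$\{v\in\hat D:\ \langle x,v\rangle\le1\text{ for some }x\in F\},$$
which is compact by (8). The action on $\mathscr C$ is therefore cocompact. This proves Proposition 4, and with it Theorem A. ∎
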